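# Global mode selection by a high-frequency drive in nonlinear resonator arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** A uniform high-frequency (HF) force can shift a chosen normal mode of a parametrically pumped van der Pol–Duffing chain into resonance. This does not imply that the array ends in that mode, because many modes share the same resonance window. This article resolves their competition near threshold, for the original equations of motion and for all time. For every array size $N$ and every mode in the tuning range, there is a window of drive and pump amplitudes in which almost every solution locks onto that mode alone. Except for a number of modes that does not grow with $N$, the window is determined sharply as $N\to\infty$. It is $\theta^2<\rho<3(1-|\theta|)^2-\tfrac12$, where $\theta$ is the mistuning and $\rho$ the pump excess, both scaled by the mode spacing. A second uniform HF tone lets the mode be chosen at fixed pump. A site-dependent HF amplitude raises the selected mode to an amplitude that does not shrink with $N$. The perturbation parameter must be small; for bulk modes under a uniform drive, a small multiple of $N^{-2}$ suffices.

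> Shaking every element of a resonator array at high frequency changes its effective stiffness, and so changes which standing waves a slower pump can amplify. A programmable device needs more: it should settle into the requested wave wherever it starts. We prove that this can be arranged, and find how accurately the drive must be set. Inside an explicit window the array forgets its history and adopts the requested wave. Just beyond the window it still settles into a single wave, but which one depends on the initial state.

## I. INTRODUCTION

Arrays of micro- and nanomechanical resonators support many collective oscillations, and choosing among them after fabrication is a basic task in tunable phononics. The experiment of Buks and Roukes [2] led to the mode equations of Lifshitz and Cross [3]. For large arrays, Bromberg, Cross and Lifshitz [4] formally derived an envelope equation and identified the first mode to appear at onset. Kenig, Lifshitz and Cross [5] used it to study local stability and hysteretic jumps between modes.

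More recent work treats the instability regions of coupled Kerr parametric oscillators [6], selective pumping of well-separated linear modes [7], and self-consistent wave numbers in driven lattices [8]. The amplitude approximation for parametrically driven lattices has been justified on finite time intervals [9].

Vibrational resonance [10,11] provides a further control, since a fast force renormalizes the slow dynamics. Roy, Coccolo, Ray and Roy Chowdhury [1] applied it to a chain and obtained a formula for the resonant mode index in terms of the HF amplitude. The same mechanism has since been used to tune an energy sink [12]. The formula of Ref. [1] is a linear resonance condition. The simulations reported there give a packet of modes 20–25 where it predicts mode 31, and mode competition is left open. None of these works establishes which state a typical solution of the array finally reaches.

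This article answers that question near threshold, with no restriction on the size of the initial data. Several ingredients are borrowed:

- The finite-size Eckhaus boundary of the Ginzburg–Landau equation is that of Tuckerman and Barkley [13].
- The properties of its modulated steady states are due to Gallay and Hărăguş [14].
- Transferring global information from an envelope equation follows the approach of Refs. [15,16].
- Generating a pump by mixing two tones is familiar from parametric amplifiers [17].

The new results are the global selection theorems for the driven chain, the sharp selection window, and the two control schemes.

## II. MODEL

We consider

$$
\ddot u_n+\epsilon(\gamma+\eta u_n^2)\dot u_n+(\omega_0^2+\epsilon h\cos\omega_pt)u_n+\tfrac12\epsilon d(\Delta u)_n+\epsilon\alpha u_n^3
=g_1\cos\Omega t+g_2\cos[(\Omega+\omega_p)t+\chi] \tag{1}
$$

for $n=1,\dots,N$, with $u_0=u_{N+1}=0$ and $(\Delta u)_n=u_{n+1}-2u_n+u_{n-1}$. The second tone is optional, and $g_2=0$ is the model of Ref. [1]. We take $\alpha,\gamma,\eta,d>0$ and $h\ge0$, and write

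$$\omega=\omega_p/2,\qquad \omega_0^2=\omega^2+\epsilon\sigma .$$

The fast frequency need only satisfy $\Omega\ge4\omega_p$. The fast response is

$$
\Psi=-f_1\cos\Omega t-f_2\cos[(\Omega+\omega_p)t+\chi],\qquad
f_1=\frac{g_1}{\Omega^2-\omega^2},\quad f_2=\frac{g_2}{(\Omega+\omega_p)^2-\omega^2}.
$$

The coefficients $\omega,\sigma,\gamma,\eta,\alpha,d$ are fixed, and $h,f_1,f_2$ range over a fixed bounded set. Constants $C,c>0$ may depend on these data, but not on $N$, $\epsilon$, $\Omega$ or the mode index.

Put $U_n=u_n-\Psi$ and

$$
G_n=\gamma u_n+\tfrac13\eta u_n^3,\qquad
Y_n=(\sigma+h\cos2\omega t)u_n+\tfrac12d(\Delta u)_n+\alpha u_n^3 .
$$

The Liénard variable $V_n=\dot U_n+\epsilon G_n$ removes the large velocity $\dot\Psi$. Equation (1) is then exactly

$$
\dot U_n=V_n-\epsilon G_n,\qquad \dot V_n=-\omega^2U_n-\epsilon Y_n. \tag{2}
$$

### A. Deriving the flow equations

Let $X=(U-iV/\omega)e^{-i\omega t}$, so that $U=\operatorname{Re}(Xe^{i\omega t})$. Then

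$$
\dot X=\epsilon\Phi(t,X),\qquad \Phi=e^{-i\omega t}(-G+iY/\omega). \tag{3}
$$

With $F=f_1^2+f_2^2$, the time averages at fixed $X$ are

$$
\langle e^{-i\omega t}u\rangle=\tfrac12X,\qquad
\langle e^{-i\omega t}u\cos2\omega t\rangle=\tfrac14\bar X,
$$

$$
\langle e^{-i\omega t}u^3\rangle=\tfrac38(|X|^2+2F)X+\tfrac34f_1f_2e^{i\chi}\bar X .
$$

They lead to an effective damping and an effective pump,

$$
\gamma_{\rm eff}=\gamma+\tfrac12\eta F,\qquad
h_{\rm eff}\,e^{2i\varphi}=i\left[h+(3\alpha+i\eta\omega)f_1f_2e^{i\chi}\right],\quad h_{\rm eff}\ge0. \tag{4}
$$

**Lemma 1.** *Let $\epsilon\le c$. Every solution of Eq. (1) exists for all $t>0$ and enters a forward-invariant set on which $\max_n|X_n|\le C$. This set contains a fixed neighborhood of $X=0$. On a ball containing it, a change of variables $X=e^{i\varphi}a+O(\epsilon)$ gives, with $\tau=\epsilon t$,*

$$
\frac{da}{d\tau}=-\mu a+p\bar a+iLa-(\nu-i\beta)|a|^2a+R(\tau,a), \tag{5}
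$$

$$
\mu=\frac{\gamma_{\rm eff}}2,\quad p=\frac{h_{\rm eff}}{2\omega_p},\quad
L=\frac{\sigma+\frac32\alpha F+\frac12d\Delta}{\omega_p},\quad
\nu=\frac\eta8,\quad\beta=\frac{3\alpha}{4\omega_p}.
$$

*Here $\max_n|R_n(\tau,0)|\le C\epsilon^2$, and $R$ has Lipschitz constant at most $C\epsilon$ in the Euclidean norm.*

The proof is in Appendix A. The HF intensity enters the linear damping, in agreement with Eq. (10) of Ref. [1]. It does not multiply the cubic damping, as it does in Eq. (18) there.

The modes are $\sin(nq_k)$, with $q_k=k\pi/(N+1)$. Define $q_*\in(0,\pi)$, the nearest mode $m\in\{1,\dots,N\}$, and the mistuning $\theta$ by

$$
2d\sin^2\frac{q_*}2=\sigma+\tfrac32\alpha F,\qquad \frac{(N+1)q_*}{\pi}=m+\theta,\qquad|\theta|\le\tfrac12 . \tag{6}
$$

For one tone and large $\Omega$, this is the resonance formula of Ref. [1]. Mode $m$ is exactly tuned when $F$ equals

$$F_m=\frac{2}{3\alpha}\left[2d\sin^2(q_m/2)-\sigma\right].$$

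It therefore lies in the tuning range if $F_m>0$, which holds for every mode when $\sigma\le0$.

The eigenvalues of $L$ are $\lambda_k=(d/\omega_p)(\cos q_k-\cos q_*)$. Their local spacing $\ell$ and the scaled pump excess $\rho$ are

$$
\ell=\frac{\pi d\sin q_*}{\omega_p(N+1)},\qquad
\rho=\frac{p^2-\mu^2}{\ell^2}=\frac{(N+1)^2\,(h_{\rm eff}^2-\omega_p^2\gamma_{\rm eff}^2)}{4\pi^2d^2\sin^2q_*}. \tag{7}
$$

We shall use

$$
|\lambda_{m+j}|\ge\frac\ell\pi|j-\theta|,\qquad
\frac{\lambda_{m+j}}\ell=-(j-\theta)+O\!\left(\frac{(j-\theta)^2}{\min\{m,N+1-m\}}\right). \tag{8}
$$

The first bound follows from the product formula for a difference of cosines and $\sin\frac{q+q_*}2\ge\frac12\sin q_*$. The second is Taylor's formula.

## III. RESPONSE AND MODE SELECTION: RIGOROUS RESULTS

### A. Selection laws

Fix any accuracy $0<\zeta<1/4$. A solution *locks onto mode $k$ with amplitude $A$* if, for one choice of sign and all large $t$,

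$$
\max_n\left|u_n(t)-\Psi(t)\mp A\sin(nq_k)\cos(\omega t+\varphi)\right|\le\zeta A. \tag{9}
$$

"Almost every" refers to Lebesgue measure on the whole phase space $\mathbb R^{2N}$. The relevant amplitudes are

$$
A_{m+j}^2=\frac{32\,\ell^2}{3\eta\gamma_{\rm eff}}\left[\rho-(j-\theta)^2\right]. \tag{10}
$$

**Theorem 1 (every mode of every array).** *There are $\bar\rho,c>0$, depending on $\zeta$ but not on $N$ or $m$, with the following property. If*

$$0<\rho\le\bar\rho,\qquad \theta^2\le\rho/2,\qquad \epsilon\le c\rho\ell^2,$$

*then almost every solution of Eq. (1) locks onto mode $m$. Its amplitude is $A_m$, multiplied by $\sqrt3/2$ if $2m=N+1$.*

**Corollary 1 (selection at fixed pump).** *Suppose that*

$$
|h-\omega_p\gamma-\omega\eta F_m|<\tfrac12F_m\sqrt{9\alpha^2+\eta^2\omega^2}. \tag{11}
$$

*Then $g_1,g_2,\chi$ can be chosen so that, for small $\epsilon$, almost every solution locks onto mode $m$. In particular, if $\sigma\le0$ and $\eta\omega<\sqrt3\alpha$, the single pump setting $h=\omega_p\gamma$ serves for every mode of every array.*

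*Proof.* Take $F=F_m$, so that $\theta=0$. The product $f_1f_2e^{i\chi}$ can take any value in the disc of radius $F_m/2$. By Eq. (11), the values of the bracket in Eq. (4) then include a neighborhood of $\omega_p\gamma_{\rm eff}$. Every sufficiently small $\rho>0$ is therefore attained, and Theorem 1 applies. For $h=\omega_p\gamma$ and $F_m>0$, Eq. (11) reduces to $\eta\omega<\sqrt3\alpha$. ∎

To describe larger $\rho$, put

$$E_j(\theta)=\max\left\{(j-\theta)^2,\;3(j-\theta)^2-\tfrac12\right\}.$$

**Theorem 2 (outcome of the mode competition).** *Let $\mathcal K$ be a compact set of pairs $(\rho,\theta)$ on which $\rho\ne E_j(\theta)$ for all integers $j$. There are $M,c>0$, depending on $\mathcal K$ and $\zeta$, such that the following holds whenever*

$$
(\rho,\theta)\in\mathcal K,\qquad\min\{m,\;N+1-m,\;|N+1-2m|\}\ge M,\qquad\epsilon\le c\ell^2 .
$$

1. *If $\rho<\theta^2$, every solution ultimately satisfies $\max_n|u_n-\Psi|\le\zeta\ell$.*
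2. *If $\rho>\theta^2$, almost every solution locks onto one mode $m+j$ with $\rho>E_j(\theta)$, with amplitude $A_{m+j}$.*
3. *Every mode with $\rho>E_j(\theta)$ is reached, with either sign, from a nonempty open set of initial states.*

The condition on $m$ excludes fewer than $3M$ modes, however large the array. In both theorems, outside a null set, solutions with the same mode and sign approach one another exponentially.

Since $E_0=\theta^2$ and $\min_{j\ne0}E_j=3(1-|\theta|)^2-\frac12$, the selection window follows at once.

**Corollary 2 (sharp window).** *Under the hypotheses of Theorem 2, mode $m$ is selected from almost every initial state if and only if*

$$
\theta^2<\rho<3(1-|\theta|)^2-\tfrac12 . \tag{12}
$$

At exact tuning this reads

$$
0<h_{\rm eff}^2-\omega_p^2\gamma_{\rm eff}^2<\frac{10\pi^2d^2\sin^2q_m}{(N+1)^2}.
$$

The neighboring modes already grow linearly at $\rho=1$. Nonlinear competition thus makes the window $5/2$ times as wide as linear theory suggests.

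The second tone in Corollary 1 has a real role. With one tone and fixed $h$, keeping $\rho$ bounded confines $F$ to within $O(\ell^2)$ of $2(h/\omega_p-\gamma)/\eta$. The resonant index $m+\theta$ then moves by only $O(1/N)$, so a single tone cannot scan the modes near threshold.

"Almost every" cannot be replaced by "every". States with $u_n=u_{N+1-n}$ keep this symmetry and never reach an even mode.

The runs of Ref. [1] with $N=120$, $g=290$ and $h=3.9$ have $\rho\approx1.1\times10^3$. Here we take $\Omega=17$, which reproduces the index 31 quoted there. This is far outside Eq. (12). Those runs use $\epsilon=0.1$, so our theorems make no prediction for them.

### B. Proof of the selection laws

We prove Theorem 2 first. Set

$$
\kappa=p+\mu,\quad\delta=\ell/\kappa,\quad T=\ell^2\tau/\kappa,\quad a=\frac{2\ell}{\sqrt{3\kappa\nu}}Z .
$$

Equation (5) becomes

$$
\frac{dZ}{dT}=\mathcal LZ+\rho\operatorname{Re}Z-\tfrac43(1-i\beta/\nu)|Z|^2Z+r(T,Z),\qquad
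\mathcal LZ=\frac{i}{\delta\ell}LZ-\frac i{\delta^2}\operatorname{Im}Z. \tag{13}
$$

Expand $Z_n=\sum_jz_j\sin(nq_{m+j})$, with $z_j=0$ unless $1\le m+j\le N$. This places all arrays in one real Hilbert space of complex sequences. We write

$$
\|z\|^2=\sum_j|z_j|^2=\frac2{N+1}\sum_n|Z_n|^2,\qquad\|z\|_*^2=\sum_j(1+|j|)^3|z_j|^2 .
$$

By Lemma 1, both $\|r(T,0)\|$ and the Lipschitz constant of $r$ are at most $C\epsilon/\ell^2$.

Call a sequence of arrays *admissible* if $\min\{m,N+1-m,|N+1-2m|\}\to\infty$, $\epsilon/\ell^2\to0$, and $(\rho,\theta)$ converges in $\mathcal K$. By compactness, it suffices to prove the conclusions for all late members of each such sequence.

The limiting flow acts on real sequences $b$. With $B=\sum_jb_je^{ij\xi}$, it is

$$
\partial_TB=(\partial_\xi-i\theta)^2B+\rho B-|B|^2B,\qquad B(-\xi)=\overline{B(\xi)}. \tag{14}
$$

It is the gradient flow of

$$\mathcal E=\left\langle\tfrac12|(\partial_\xi-i\theta)B|^2-\tfrac12\rho|B|^2+\tfrac14|B|^4\right\rangle,$$

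where brackets now denote the mean over $\xi$. The following lemmas are proved in Appendices B and C.

**Lemma 2.** *There is a ball $\mathcal B=\{\|z\|_*\le C\}$, independent of the array, in which every solution ultimately remains. It can be enlarged to contain the whole future of any given $\|\cdot\|_*$-bounded set.*

**Lemma 3.** *Along an admissible sequence, let $z$ be solutions that remain in $\mathcal B$ for $T\ge0$, with arbitrary time origins, and let $z(0)\to z_\infty$. Then $z(T)$ converges, locally uniformly in $T>0$, to the solution $b(T)$ of Eq. (14) with $b(0)=\operatorname{Re}z_\infty$.*

*Let $\tilde z$ be other such solutions with the same limit, and put $w=(z-\tilde z)/\|z(0)-\tilde z(0)\|$. If $w(0)$ converges weakly to $w_\infty$, then $w(1)$ converges in norm. Its limit is the time-one solution of Eq. (14) linearized about $b$, with initial value $\operatorname{Re}w_\infty$.*

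**Lemma 4.** *For $(\rho,\theta)\in\mathcal K$, Eq. (14) has finitely many equilibria. If $\rho<\theta^2$, the only one is zero, and its Hessian is positive definite. If $\rho>\theta^2$, the Hessian is positive definite at*

$$B=\pm\sqrt{\rho-(j-\theta)^2}\,e^{ij\xi},\qquad\rho>E_j(\theta),$$

*and has a negative eigenvalue at every other equilibrium.*

*Step 1: every solution stays near one equilibrium.* The ball $\mathcal B$ is compact, and $\mathcal E$ is continuous on its real part. Sample a solution in $\mathcal B$ at integer times. By Lemma 3, for late members of the sequence, each step is uniformly close to a step of Eq. (14). The imaginary parts of the samples are therefore uniformly small after the first step, and we evaluate $\mathcal E$ on the real parts.

Take disjoint balls of small radius $\varsigma$ about the equilibria, such that no step leads from one ball to another. Outside these balls, each step lowers $\mathcal E$ by at least some $c_1>0$.

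Next take much smaller concentric balls. Choose them so that their points, and the successors of their points, lie in the $\varsigma$-balls and have energy within $c_1/3$ of the critical value. For late members, every step outside the smaller balls also lowers $\mathcal E$ by a fixed amount. The solution therefore visits the smaller balls infinitely often.

Suppose that it leaves the $\varsigma$-balls between two consecutive visits. Then the critical value at the second visit is lower by at least $c_1/3$. This can happen only finitely often, so all late samples lie in one $\varsigma$-ball.

*Step 2: unstable equilibria attract a null set.* Let $\mathcal H$ be the Hessian at an equilibrium, and put $\mathcal M=e^{-\mathcal H}\operatorname{Re}$. This operator is compact, self-adjoint and nonnegative. Given $\varsigma_1>0$, for small $\varsigma$ and late members, the difference $w$ of two solutions in $\mathcal B$ satisfies

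$$
\|w(k+1)-\mathcal Mw(k)\|\le\varsigma_1\|w(k)\| \tag{15}
$$

whenever both lie in the $\varsigma$-ball at time $k$. Otherwise a subsequence of counterexamples with $\varsigma\to0$ would contradict Lemma 3, because $\mathcal M$ maps weakly convergent sequences to convergent ones.

Suppose that $\mathcal H$ has a negative eigenvalue. Let $P$ project onto the eigenspace of the largest eigenvalue $\Lambda_1>1$ of $\mathcal M$, and let $\Lambda_2<\Lambda_1$ bound the remaining spectrum. In the cone $\|(I-P)w\|\le\|Pw\|$, Eq. (15) gives

$$
\|Pw(k+1)\|\ge(\Lambda_1-2\varsigma_1)\|Pw(k)\|,\qquad
\|(I-P)w(k+1)\|\le(\Lambda_2+2\varsigma_1)\|Pw(k)\| .
$$

For small $\varsigma_1$, the cone is invariant and differences in it grow exponentially. Two distinct solutions whose samples remain in the ball forever thus cannot differ by a vector in the cone.

The cone contains a nonzero finitely supported vector, obtained by truncating an eigenvector. For late members, this vector belongs to the phase space of the array. Consider the closed set of states at time $k$ whose future stays in $\mathcal B$ and whose samples stay in the ball. It meets each line in this direction at most once, so it is null by Fubini's theorem.

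The forward flow and the change of variables are local diffeomorphisms. A countable union over $k$ therefore gives a null set of initial states.

*Step 3: stable equilibria.* If $\mathcal H$ is positive definite, then $\|\mathcal M\|<1$, and Eq. (15) gives exponential contraction. The time-one map of Eq. (14) contracts a small ball toward its center. By Lemmas 2 and 3, solutions of the array that start close enough to the center therefore have all their samples in that ball. This gives the open sets in part 3.

Lemma 3 extends the closeness to noninteger times. On $\mathcal B$, closeness in $\|\cdot\|$ implies closeness in $\sum_j|z_j|$, and hence uniformly in $n$. Undoing the scaling, with $\kappa=\gamma_{\rm eff}+O(\ell^2)$ and $\epsilon=o(\ell)$, gives Eqs. (9) and (10). This proves Theorem 2. ∎

*Proof of Theorem 1.* Use $\ell\sqrt\rho$ in place of $\ell$ in the scaling, so that $\rho$ is replaced by 1 in Eq. (13). Consider sequences with $\rho\to0$ and $\epsilon/(\rho\ell^2)\to0$, and with arbitrary $N$ and $m$. After passing to a subsequence, $\theta/\sqrt\rho\to\hat\theta$ with $\hat\theta^2\le\frac12$, and $2m=N+1$ holds either always or never.

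By Eq. (8), the estimates of Appendix B remain valid. Now $|\lambda_{m+j}|/(\ell\sqrt\rho)\to\infty$ for $j\ne0$, while $\lambda_m/(\ell\sqrt\rho)\to\hat\theta$. The limiting semigroup in Appendix B therefore retains only $e^{-\hat\theta^2T}\operatorname{Re}z_0$. Lemma 3 holds with Eq. (14) replaced by the scalar equation

$$
\frac{db}{dT}=(1-\hat\theta^2)b-c_mb^3,\qquad c_m=\frac{8}{3(N+1)}\sum_n\sin^4(nq_m). \tag{16}
$$

Here $c_m=4/3$ if $2m=N+1$, and $c_m=1$ otherwise. Equation (16) is a gradient flow with an unstable origin and two nondegenerate minima. Steps 1–3 apply unchanged. ∎

### C. Raising the selected mode to finite amplitude

The amplitudes in Eq. (10) are $O(1/N)$. This limitation disappears if the HF amplitude may depend on the site, as the notation of Ref. [1] allows. Fix $N$, $\Omega$ and a mode with $F_m>0$. Use the single tone $g_n\cos\Omega t$, with $g_n=(\Omega^2-\omega^2)f_n$ and

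$$
h=\omega_p(\gamma+\tfrac12\eta F_m),\qquad f_n^2=F_m-\tfrac12A^2\sin^2(nq_m). \tag{17}
$$

**Theorem 3.** *Let $0<A_*^2<\min\{2F_m,\;4\eta h\omega_p/(9\alpha^2)\}$. There is a finite increasing list of values of $A$, ending at $A_*$, with the following property for all sufficiently small $\epsilon$. For almost every initial state, holding each value long enough in turn leads to*

$$
u_n=-f_n\cos\Omega t\pm A_*\sin(nq_m)\cos(\omega t+\pi/4)+O(\epsilon)
$$

*for all large $t$. The list, the bound on $\epsilon$ and the error constant may depend on $N$.*

*Proof.* The proof of Lemma 1 holds with $F$ replaced by $f_n^2$. Put $\phi_n=\sin(nq_m)$ and $\kappa=h/\omega_p$, and evaluate $L$ at $F_m$, so that $\ker L$ is spanned by $\phi$. Then

$$
\frac{da}{d\tau}=-i\kappa\operatorname{Im}a+iLa-(\nu-i\beta)(|a|^2-A^2\phi^2)a+R. \tag{18}
$$

Without $R$, the pure modes $\pm A\phi$ are exact equilibria. A linear perturbation $x+iy$ obeys

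$$
x'=-Ly-2\nu A^2\phi^2x,\qquad y'=Lx-\kappa y+2\beta A^2\phi^2x .
$$

Hence

$$
\frac12\frac d{d\tau}\sum_n(x_n^2+y_n^2)=-\sum_n\left(2\nu A^2\phi_n^2x_n^2-2\beta A^2\phi_n^2x_ny_n+\kappa y_n^2\right).
$$

The bound on $A_*$ gives $\beta^2A^2<2\nu\kappa$. Each summand is therefore positive definite in $(\phi_nx_n,y_n)$.

If the sum vanishes along a trajectory, then $y=0$ and $\phi x=0$. The second equation gives $Lx=0$, so $x$ is a multiple of $\phi$ and must vanish. By LaSalle's principle, both equilibria are exponentially stable for every $0<A\le A_*$.

For small $A$, put $a=AZ$ and use $\frac12\sqrt{3\kappa\nu}\,A$ in place of $\ell$ in the scaling. Equation (18) becomes Eq. (13) with $\rho\operatorname{Re}Z$ replaced by the bounded linear term $\frac43(1-i\beta/\nu)\phi^2Z$. The proof of Theorem 1 applies as $A\to0$ and $\epsilon/A^2\to0$, with limit $db/dT=c_m(b-b^3)$.

Thus, for a small fixed $A_0$ and small $\epsilon$, almost every solution approaches one of the solutions starting at $\pm A_0\phi$. By exponential stability, these stay within $O(\epsilon)$ of $\pm A_0\phi$.

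On the compact interval $[A_0,A_*]$, quadratic Lyapunov functions for the linearizations give a common radius of attraction. For small $\epsilon$, the ball of this radius about $\pm A\phi$ is attracted into an $O(\epsilon)$ neighborhood of that point. A small step in $A$ changes $A\phi$, $\Psi$ and $\dot\Psi$ only slightly, so the settled state lies in the next ball. Finitely many steps reach $A_*$. ∎

## IV. CONCLUSIONS

The resonance condition of Ref. [1] has been strengthened to a global selection law for the full nonlinear array. A uniform HF drive can make any mode in its tuning range the final state of almost every solution, and two tones can do so at fixed pump. For large arrays, Eq. (12) gives the necessary and sufficient window near threshold. Above that window the response is still a single mode, but several modes coexist as attractors. A shaped HF amplitude brings the selected mode to finite amplitude with an error of order $\epsilon$.

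The constants $\bar\rho$, $M$ and $c$ come from compactness arguments and have not been evaluated. Sharpness is established on arbitrary bounded ranges of $\rho$, away from the band edges and the band center. The dynamics under a uniform drive at fixed $\epsilon$ as $N\to\infty$, or far above threshold, remains open.

## Appendix A: Derivation of the flow equation and its error

*Bounded motion.* Let

$$\mathcal W_n=\tfrac12V_n^2+\tfrac12\omega^2U_n^2+\tfrac14\epsilon\alpha U_n^4-\epsilon kU_nV_n,\qquad\hat U=\max_n|U_n| .$$

Dropping the site index, Eq. (2) gives

$$
\epsilon^{-1}\dot{\mathcal W}=-V(Y-\alpha U^3)-(\omega^2U+\epsilon\alpha U^3)G-kV^2+k\omega^2U^2+\epsilon k(GV+UY).
$$

Since $\Psi$ is bounded,

$$
|Y-\alpha U^3|\le C(1+U^2+\hat U),\qquad G^2\le C(1+U^6),
$$

$$
UG\ge\tfrac\eta6U^4-C,\qquad U^3G\ge\tfrac\eta6U^6-C .
$$

Choose $k\ge16/\omega^2$ large, and then $\epsilon$ small. Young's inequality yields

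$$
\epsilon^{-1}\dot{\mathcal W}_n\le-\tfrac k2V_n^2-\tfrac1{12}\omega^2\eta U_n^4+\hat U^2+C .
$$

At a site where $\mathcal W_n$ is largest,

$$\hat U^2\le4\mathcal W_n/\omega^2\le4V_n^2/\omega^2+4U_n^2+\epsilon\alpha U_n^4/\omega^2 .$$

At that site we therefore have $\dot{\mathcal W}_n\le\epsilon(C-c\mathcal W_n)$. A fixed sublevel set of $\max_n\mathcal W_n$ is thus forward invariant and absorbs every solution.

*Averaging.* Put $\Omega_c=\Omega+\omega\ge9\omega$. The field $\Phi$ is a finite sum of terms with frequencies $l\Omega_c+j\omega$, where $|j|\le4$. Every nonzero frequency has modulus at least $\omega$. The mean $\Phi_0$ is given by the averages preceding Eq. (4).

Let $S$ be the mean-zero time primitive of $\Phi-\Phi_0$, and set $\tilde X=X-\epsilon S(t,X)$. The maps $\Phi$ and $S$ are polynomial and couple only neighboring sites. On a fixed maximum-norm ball, their derivatives are therefore bounded independently of $N$ and $\Omega$, in both the maximum and the Euclidean norm. The substitution is invertible for small $\epsilon$, and

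$$
\dot{\tilde X}=\epsilon\Phi_0(X)-\epsilon^2DS\,\Phi
=\epsilon\Phi_0(\tilde X)+\epsilon^2\Phi_1(t,\tilde X)+O(\epsilon^3),\qquad\Phi_1=D\Phi_0\,S-DS\,\Phi .
$$

The remainder is $O(\epsilon^3)$ together with its derivative in $\tilde X$.

Terms of $\Phi$ independent of $X$ have $l$ odd, and terms linear in $X$ have $l$ even. Hence $\Phi_1(t,0)$ contains only frequencies with $l$ odd and $|j|\le8$, all of modulus at least $\omega$. Subtracting $\epsilon^2$ times its bounded primitive from $\tilde X$ removes this forcing. A rotation by $\varphi$ then gives Eq. (5) with the stated bounds. ∎

## Appendix B: Passage to the envelope equation

*The linear semigroup.* Put $s=\lambda_{m+j}/\kappa$, which is bounded. In the time $T/\delta^2$, the operator $\mathcal L$ acts on $z_j=x+iy$ by

$$x'=-sy,\qquad y'=sx-y .$$

For a small fixed $k>0$, the function $x^2+y^2-ksxy$ is comparable to $x^2+y^2$. Its derivative is at most $-\frac k2s^2x^2-y^2$. With Eq. (8), the blocks of $\mathcal S(T)=e^{T\mathcal L}$ therefore satisfy

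$$
\|\mathcal S_j(T)\|\le Ce^{-c(j-\theta)^2T}. \tag{B1}
$$

Along an admissible sequence, $s\to0$ for fixed $j$. The eigenvalues of the block are $-s^2+O(s^4)$ and $-1+O(s^2)$, and its eigenvectors tend to the coordinate axes. Extend $\mathcal S$ by zero to absent indices. Since Eq. (B1) controls the tails,

$$
\mathcal S(T)\to\mathcal S_\infty(T)=\operatorname{diag}\big(e^{-(j-\theta)^2T}\big)\operatorname{Re} \tag{B2}
$$

in operator norm, locally uniformly in $T>0$.

*Proof of Lemma 2.* Equation (13) and the Cauchy–Schwarz inequality give

$$
\tfrac12\frac d{dT}\|z\|^2\le(|\rho|+1)\|z\|^2+\|z\|-\tfrac23\|z\|^4 ,
$$

so ultimately $\|z\|\le C$.

Write $|Z|_\infty=\max_n|Z_n|$ and $|Z|_1=\frac2{N+1}\sum_n|Z_n|$. Then $|Z|_\infty\le\sum_j|z_j|$ and $|z_j|\le|Z|_1$. For $0<T\le1$, Eq. (B1) implies

$$
|\mathcal S(T)Z|_\infty\le C\min\{T^{-1/4}\|z\|,\;T^{-1/2}|Z|_1\},\qquad\|\mathcal S(T)z\|_*\le CT^{-3/4}\|z\| .
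$$

The cubic term satisfies $\big||Z|^2Z\big|_1\le\|z\|^2|Z|_\infty$. Duhamel's formula, started at any late time, gives

$$
|Z(T)|_\infty\le CT^{-1/4}+C\int_0^T(T-t)^{-1/2}\big(1+|Z(t)|_\infty\big)\,dt .
$$

The singular Gronwall inequality [18, Lemma 7.1.1] bounds $|Z(1)|_\infty$ by a constant. Thus $|Z|_\infty\le C$ at all late times, and the cubic term is bounded in $\|\cdot\|$. A second use of Duhamel's formula bounds $\|z\|_*$.

For data bounded in $\|\cdot\|_*$, the initial terms in both formulas are bounded from $T=0$. This proves the last assertion. ∎

*Proof of Lemma 3.* On a bounded time interval, the terms of Eq. (13) other than $\mathcal LZ$ are uniformly bounded in $\|\cdot\|$. Pass to a subsequence along which their sum converges weak-* in $L^\infty$.

In Duhamel's formula, Eq. (B2) gives convergence of each coordinate, and Eq. (B1) makes the tails uniformly small. Hence $z(T)$ converges in norm, locally uniformly in $T>0$, to a real limit $b(T)$. Since $z\in\mathcal B$, it also converges in $\sum_j|z_j|$.

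It remains to identify the cubic term. The norm of a sitewise product of $z,z',z''$ is at most $(\sum|z_j|)(\sum|z'_j|)\|z''\|$, uniformly in $N$. It therefore suffices to treat finitely supported sequences. For $k_i=m+j_i$,

$$
4\prod_{i=1}^3\sin(nq_{k_i})=\sin(nq_{k_1+k_2-k_3})+\sin(nq_{k_1-k_2+k_3})+\sin(nq_{-k_1+k_2+k_3})-\sin(nq_{k_1+k_2+k_3}).
$$

A term $\sin(nq_k)$ contributes to mode $m+j$ only if $k\equiv\pm(m+j)$ modulo $2N+2$. Along an admissible sequence, the distances of $2m$ and $4m$ from the multiples of $2N+2$ diverge. For fixed indices, only the direct contributions of the first three terms survive.

The coefficients of $\frac43|Z|^2Z$ thus converge weakly to $\sum_{j_1+j_2-j_3=j}b_{j_1}b_{j_2}b_{j_3}$, which are the coefficients of $|B|^2B$. These are real, so $\mathcal S_\infty$ annihilates the term proportional to $i\beta$. The remainder $r$ tends to zero. Hence $b$ is the mild solution of Eq. (14), and uniqueness gives convergence of the whole sequence.

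For differences, use

$$|Z|^2Z-|\tilde Z|^2\tilde Z=(|Z|^2+|\tilde Z|^2)(Z-\tilde Z)+Z\tilde Z\,\overline{(Z-\tilde Z)} .$$

Thus $w'=\mathcal Lw+K(T)w$, with $K$ uniformly bounded, and Gronwall's inequality bounds $w$. The preceding argument now applies to $w$. Weak convergence of $w(0)$ suffices because $\mathcal S_\infty(T)$ is compact, and the contribution of $r$ is $O(\epsilon/\ell^2)\|w\|$. The limit solves the linearized equation. ∎

## Appendix C: Steady states of the envelope equation

We prove Lemma 4. At an equilibrium, $W=e^{-i\theta\xi}B$ solves

$$
W''+\rho W-|W|^2W=0,\qquad W(-\xi)=\overline{W(\xi)},\qquad W(\xi+2\pi)=e^{-2\pi i\theta}W(\xi).
$$

The Hessian form, on perturbations $V$ with the same two symmetries, is

$$
\mathcal Q(V)=\left\langle|V'|^2+(|W|^2-\rho)|V|^2+2(\operatorname{Re}\bar WV)^2\right\rangle .
$$

At zero its eigenvalues are $(j-\theta)^2-\rho$. If $\rho<\theta^2$, multiplying the equation by $\bar W$ and averaging shows that zero is the only equilibrium.

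*Constant modulus.* The nonzero solutions are $W=\pm\sqrt{\rho-Q^2}\,e^{iQ\xi}$, with $Q=j-\theta$. On $V=e^{iQ\xi}(x\cos l\xi+iy\sin l\xi)$ with $l\ge1$, the form has matrix proportional to

$$
\begin{pmatrix}l^2+2(\rho-Q^2)&2Ql\\2Ql&l^2\end{pmatrix}.
$$

Its determinant is $l^2(l^2+2\rho-6Q^2)$, and the $l=0$ direction is positive. The Hessian is therefore positive definite if $\rho>3Q^2-\frac12$, and indefinite if $\rho<3Q^2-\frac12$, as in Ref. [13].

*Nonconstant modulus.* We use Propositions 2.1, 2.4, 2.6 and 2.7 of Ref. [14], stated after scaling $\rho$ to 1. Up to translation and phase rotation, solutions with nonconstant periodic modulus are parametrized by the invariants

$$J=\operatorname{Im}\bar WW',\qquad E=\tfrac12|W'|^2+\tfrac12|W|^2-\tfrac14|W|^4 .$$

Let $P$ be the minimal period of $|W|$. Let $\Theta$ be the phase increment over that period minus $\pi\operatorname{sign}J$, with $\Theta=0$ when $J=0$. Then $W(\xi+P)=-e^{i\Theta}W(\xi)$. The map $(J,E)\mapsto(P,\Theta)$ is a diffeomorphism onto

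$$\left\{P>\pi,\ |\Theta|<\sqrt{(P^2+2\pi^2)/3}-\pi\right\}.$$

Moreover, $\partial P/\partial E>0$ and $\partial(P,\Theta)/\partial(E,J)>0$. Consequently $d\Theta/dJ>0$ at fixed $P$.

Return to the unscaled variables. The period is $P=2\pi/k$ for an integer $k<2\sqrt\rho$, and $k(\Theta+\pi)\equiv-2\pi\theta$ modulo $2\pi$. There are finitely many such pairs $(P,\Theta)$. For each pair, the reflection symmetry leaves two translations and two signs. Hence there are finitely many equilibria.

If $J=0$, take $V=iW'$, which has the required symmetries. The translation identity $\mathcal Q(W')=0$ gives

$$\mathcal Q(iW')=-2\left\langle(\operatorname{Re}\bar WW')^2\right\rangle<0 .$$

If $J\ne0$, write $W=\mathcal Re^{i\vartheta}$, where $\mathcal R>0$ is even and

$$\mathcal R''-J^2\mathcal R^{-3}+\rho\mathcal R-\mathcal R^3=0 .$$

Take $V=e^{i\vartheta}(v+i\mathcal R\psi)$, with $v$ even and $\psi$ odd, both of period $P$. Integration by parts gives

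$$
\mathcal Q=\langle vHv\rangle+\left\langle(\mathcal R\psi'+2Jv\mathcal R^{-2})^2\right\rangle,\qquad
H=-\partial_\xi^2+3\mathcal R^2-\rho-3J^2\mathcal R^{-4}.
$$

Choose $\psi$ so that $\mathcal R^2\psi'+2Jv/\mathcal R$ is constant. Then

$$
\mathcal Q=\langle vHv\rangle+K\langle v\mathcal R^{-3}\rangle^2,\qquad K=4J^2/\langle\mathcal R^{-2}\rangle .
$$

The function $\mathcal R'$ changes sign and satisfies $H\mathcal R'=0$. The even positive ground state $v_0$ of $H$ therefore has $\langle v_0Hv_0\rangle<0$.

Differentiate the family of even profiles with respect to $J$ at fixed $P$. The function $v_1=-\partial_J\mathcal R/(2J)$ satisfies $Hv_1=\mathcal R^{-3}$. Put $s_i=\langle v_i\mathcal R^{-3}\rangle$, so that $s_0>0$. Since the phase increment is $PJ\langle\mathcal R^{-2}\rangle$,

$$
0<\frac{d\Theta}{dJ}=P\langle\mathcal R^{-2}\rangle(1+Ks_1).
$$

For $v=v_0+tv_1$,

$$
\mathcal Q=\langle v_0Hv_0\rangle+Ks_0^2+(1+Ks_1)(2ts_0+t^2s_1).
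$$

If $s_1\le0$, this tends to $-\infty$ as $t\to-\infty$. If $s_1>0$, the choice $t=-s_0/s_1$ gives $\mathcal Q=\langle v_0Hv_0\rangle-s_0^2/s_1<0$. Every equilibrium of nonconstant modulus thus has a negative direction. ∎
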